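# Optimal asynchronous stochastic gradient methods under sample-dependent delays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asynchronous stochastic gradient methods (SGMs) never wait for slow workers. Their optimal rates are known when the delays are independent of the samples. In practice, the time needed for a gradient often depends on the sample, so the gradients that arrive first are biased. To our knowledge, the optimal rates in this case have not been determined. We consider $M$ workers, $K$ received gradients, and noise with a bounded $p$-th moment, where $2\le p\le\infty$. For smooth convex problems, we show that the minimax error is of order $K^{-1/2}+(M/K)^{4(p-1)/(5p-2)}$. For $p>2$, it is attained by a new accelerated method that corrects its momentum when late gradients arrive and damps the momentum by averaging over its past. For non-convex problems, we show that the optimal delay term is $(M/K)^{2(p-1)/(3p-2)}$. The upper bounds hold against a scheduler that sees every pending sample. The lower bounds hold even for identical workers whose running time is a fixed function of the sample. With bounded noise, linear speed-up is possible for up to order $K^{3/8}$ workers on convex problems and $K^{1/4}$ workers on non-convex problems, and no further. With bounded variance alone, there is no worst-case speed-up.

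## 1 Introduction

In an asynchronous SGM, a master hands points to workers and uses their stochastic gradients in the order of arrival. Suppose this order is independent of the samples. Then a gradient that has arrived is still unbiased, and late gradients can be discarded. Methods built on this observation are optimal [3, 17, 20].

However, the independence often fails. A dense feature vector takes longer to process than a sparse one, and a long sequence takes longer than a short one. Discarding slow samples then changes the objective, while waiting for them gives up asynchrony. The difficulty has long been recognized [11, 12], and convergence results that allow for it exist [1, 5]. What has remained open is its price: *what is the best rate that any method can achieve when the delays depend on the samples?*

We answer this question by starting from an idea in the analysis of asynchronous AMSGrad by Xu et al. [21]. They bound the effect of a stale gradient by the length of the path that the iterate travels during the delay. The update rule itself then bounds that length for every realization of the samples. This part of their argument needs no independence. They note that sample-dependent costs can violate their unbiasedness assumption, but they keep the assumption and do not study optimal rates.

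We adopt the same pathwise principle. We replace path length by $q$-variation, where $q$ is the exponent conjugate to $p$, and we design an accelerated update that controls its own $q$-variation.

### 1.1 Proposed algorithm

We consider
$$F^*=\inf_{x\in X}F(x),\tag{1.1}$$
where $X\subseteq\mathbb R^n$ is closed and convex, and $F$ is accessed through a stochastic gradient $g(x;\xi)$. A *job* is one evaluation of $g$. Let $g_i$ be the result of the $i$-th job issued, and let $j(i)$ be the round in which it is issued.

For $p>2$, set
$$\nu=1-\frac2p,\qquad w_s=\frac{\nu}{4}\,s^{-2-\nu}\quad(s\ge1),\qquad w_0=1-\sum_{s\ge1}w_s.$$
Given $\eta>0$, set $A_k=\eta\max\{k,0\}^2$ and
$$a_k=A_{k+1}-\sum_{s\ge0}w_sA_{k-s},\qquad \alpha_k=\frac{2a_k^2}{A_{k+1}}.\tag{1.2}$$

**Algorithm 1** (damped accelerated SGM with corrections, from the master's view).

Choose $x_{\rm in}\in X$, a batch size $b\ge2M$, and a number of rounds $N$. Put $y^{(k)}=z^{(k)}=x_{\rm in}$ for all $k\le0$. For $k=0,\dots,N-1$:

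1. Compute
$$\bar z^{(k)}=\sum_{s\ge0}w_sz^{(k-s)},\qquad x^{(k)}=\frac{1}{A_{k+1}}\Big(\sum_{s\ge0}w_sA_{k-s}y^{(k-s)}+a_k\bar z^{(k)}\Big).\tag{1.3}$$
2. Issue the next $b$ jobs at $x^{(k)}$ as workers become free. Close the round at the first arrival after the last of them is issued.
3. Let $\hat g^{(k)}$ be the average of those among these $b$ gradients that have arrived. Let
$$c^{(k)}=\frac1b\sum_i a_{j(i)}\big(g_i-\hat g^{(j(i))}\big),$$
where the sum is over jobs of earlier rounds that arrived during round $k$.
4. Update
$$y^{(k+1)}={\rm Proj}_X\big(x^{(k)}-\alpha_k\hat g^{(k)}\big),\qquad z^{(k+1)}=\bar z^{(k)}-\frac{a_k}{\alpha_k}\big(x^{(k)}-y^{(k+1)}\big)-c^{(k)}.\tag{1.4}$$

Output $y^{(N)}$.

With $w_0=1$ and $c^{(k)}=0$, these are the updates of a standard accelerated method [10, 15]. The correction $c^{(k)}$ replaces a provisional value by the true gradient, and so removes the bias after a delay. The averaging in (1.3) limits how far the momentum point can move in the meantime.

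### 1.2 Related works

**Delays independent of the samples.** Rates for asynchronous SGD that depend on the number of workers, rather than on the largest delay, appear in [9, 13]. Optimal and accelerated rates are obtained by asynchronous mini-batching [3, 17, 20]. The decentralized results in [18] also assume that running times are independent of the gradients.

**Delays that depend on the samples.** For strongly convex problems, [12] and [11] index the iterates so that the samples remain unbiased. Our indexing by order of issue follows this approach. The work [1] analyzes SGD on strongly convex problems against an adaptive scheduler with bounded delays, and gives a lower bound for that algorithm.

The closest work is by Dahan et al. [5]. They give momentum methods for smooth convex and non-convex problems with data-dependent delays, and use the rates known for independent delays as their benchmark. Theorem 4 shows that, under our assumptions alone, no method can meet that benchmark for all $M$. We know of no earlier minimax lower bound specific to sample-dependent delays.

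**Techniques.** Substituting a guess for missing feedback is used in delayed online learning [6]. The effect of deleting samples under a moment bound is standard in robust statistics [16]. Lemma 3 is a discrete form of the Garsia–Rodemich–Rumsey inequality [8] and of the variation embedding in [7]. For $p=2$ we run independent copies of a method, as in [19]. Our hard functions are adapted from [14, 20] and [2, 4].

**Table 1.** Orders of convergence for $M\le K$, with all other problem constants fixed. The measures are the expected objective gap and the expected squared gradient norm.

| Result | Delays | Noise | Convex | Non-convex |
|---|---|---|---|---|
| [21] | at most $\tau$, unbiasedness assumed | bounded gradients | $K^{-1/2}+\tau^2/K$ | $K^{-1/2}+\tau^2/K$ |
| [3, 17] | independent of samples | $p=2$ | $K^{-1/2}+(M/K)^2$ | $K^{-1/2}+M/K$ |
| this paper | sample-dependent | $p=2$ | $(M/K)^{1/2}$ | $(M/K)^{1/2}$ |
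| this paper | sample-dependent | $p=\infty$ | $K^{-1/2}+(M/K)^{4/5}$ | $K^{-1/2}+(M/K)^{2/3}$ |

### 1.3 Contributions

Let $L$ be the smoothness constant, $\sigma$ the noise level, $D$ the initial distance to a solution, and $\Delta$ the initial objective gap. For a target accuracy $\varepsilon$, define
$$\text{convex: }\ R=\sqrt{\frac{LD^2}{\varepsilon}},\ \ \rho=\frac{\sigma D}{\varepsilon\sqrt R};\qquad\quad\text{non-convex: }\ R=\frac{L\Delta}{\varepsilon^2},\ \ \rho=\frac\sigma\varepsilon.\tag{1.5}$$
With independent delays, $O(R(M+\rho^2))$ gradients suffice [17].

*First*, we show that under sample-dependent delays the complexity of convex problems is
$$R\,\big(M+\rho^2+M\rho^{p/(p-1)}\big),\tag{1.6}$$
up to factors that depend only on $p$. *Secondly*, for non-convex problems we prove the upper bound (1.6) and show that both terms containing $M$ are necessary. *Thirdly*, we deduce the largest order of $M$ for which linear speed-up is possible.

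### 1.4 Notation and outline

Throughout, $\|\cdot\|$ is the Euclidean norm and $q=p/(p-1)\in[1,2]$. For $p=\infty$, we set $q=1$ and read $p$-norms as (essential) suprema.

Section 2 describes the computational model. Sections 3 and 4 give the upper bounds, section 5 gives the lower bounds, and section 6 concludes. The lemmas are proved in the appendix.

## 2 Implementation of the proposed method

### 2.1 Master, workers and scheduler

The master first issues one job to each of the $M$ workers. A scheduler then repeatedly selects a pending job. Its index and result are delivered to the master, who immediately gives the free worker a new job. The master produces its output after $K$ arrivals. It may use randomness and everything it has received.

**Assumption 1** (smoothness). $\nabla F$ is $L$-Lipschitz on $\mathbb R^n$.

**Assumption 2** (noise). There are $p\in[2,\infty]$ and $\sigma>0$ such that, for all $x\in\mathbb R^n$,
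$$\mathbb E\,g(x;\xi)=\nabla F(x),\qquad \big(\mathbb E\|g(x;\xi)-\nabla F(x)\|^p\big)^{1/p}\le\sigma.$$

**Assumption 3** (scheduler). The sample $\xi_i$ is drawn when job $i$ is issued, independently of the past. The scheduler may use the entire past, including the samples of pending jobs.

The delays need not be bounded, and a job may never arrive. The count $K$ also measures time. Since no worker is idle, if jobs last $h$ time units on average, then $K$ arrivals take expected time at most $h(K+M)/M$.

### 2.2 Rounds and late jobs

Round $k$ consists of the jobs $J_k=\{kb+1,\dots,(k+1)b\}$. Exactly $M-1$ jobs are pending when a round closes. Hence $\hat g^{(k)}$ averages more than $b/2$ gradients, and $N$ rounds use at most $Nb$ arrivals.

Call a job *late* if it is pending when its own round closes. Define
$$\zeta_i=g_i-\nabla F(x^{(j(i))}),\qquad \bar\zeta^{(k)}=\frac1b\sum_{i\in J_k}\zeta_i,\qquad e^{(k)}=\hat g^{(k)}-\nabla F(x^{(k)}).$$
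For a late job, put $d_i=(g_i-\hat g^{(j(i))})/b$. Then
$$e^{(k)}+\sum_{i\in J_k,\ i\text{ late}}d_i=\bar\zeta^{(k)}.\tag{2.1}$$

The scheduler can bias $e^{(k)}$, but it cannot bias $\bar\zeta^{(k)}$. Given the history before the first job of round $k$ is issued, $\bar\zeta^{(k)}$ has mean zero and second moment at most $\sigma^2/b$. To measure the late jobs, let
$$S=\Big(\sum_{i\text{ late}}\|d_i\|^p\Big)^{1/p},\qquad Z=M^{2/q}N^{1-2/p}S^2,\qquad \delta^2=\sigma^2\Big(\frac1b+\Big(\frac Mb\Big)^{2/q}\Big).$$

**Lemma 1.** *Let Assumptions 2 and 3 hold, and let $b\ge2M$. Then*
$$\mathbb EZ\le4N\delta^2,\qquad \sum_{k=0}^{N-1}\mathbb E\|e^{(k)}\|^2\le8N\delta^2.$$
*Moreover, every partition of the late jobs into at most $N$ groups $I$, each of size at most $2M$, satisfies $\sum_I\big(\sum_{i\in I}\|d_i\|\big)^2\le4Z$.*

## 3 Convergence for convex problems

In this section we add the following assumption.

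**Assumption 4** (convexity). $F$ is convex on $\mathbb R^n$, and (1.1) has a solution $x^*$ with $\|x_{\rm in}-x^*\|\le D$.

Define
$$P_k=A_k\big(F(y^{(k)})-F^*\big)+\tfrac12\|z^{(k)}-x^*\|^2,\qquad E_k=\sum_{s\ge1}w_s\|z^{(k)}-z^{(k-s)}\|^2,$$
and let $E=\sum_{k=0}^{N-1}E_k$. The next two lemmas hold for every realization of the samples and the delays. The first shows that the averaging gains a multiple of $E_k$. The second shows that these gains control the movement of the momentum point.

**Lemma 2** (one round). *Let Assumptions 1 and 4 hold. Let $(w_s)_{s\ge0}$ be any probability weights with $w_0\ge\frac12$. Let $(A_k)$ be nonnegative numbers, zero for $k\le0$, for which (1.2) gives $a_k>0$ and $\alpha_k\le\frac1{2L}$. Then, for arbitrary vectors $\hat g^{(k)}$ and $c^{(k)}$, the updates (1.3)–(1.4) satisfy*
$$P_{k+1}\le\sum_{s\ge0}w_sP_{k-s}-\frac{E_k}4-\big\langle a_ke^{(k)}+c^{(k)},\bar z^{(k)}-x^*\big\rangle+2a_k^2\|e^{(k)}\|^2+\|c^{(k)}\|^2.\tag{3.1}$$

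**Lemma 3** ($q$-variation). *Let $p>2$, and take the weights of Algorithm 1. For any integers $0\le j_1\le r_1\le j_2\le r_2\le\dots\le N-1$,*
$$\Big(\sum_l\|\bar z^{(r_l)}-\bar z^{(j_l)}\|^q\Big)^{1/q}\le50\,\nu^{-3/2}N^{\nu/2}\sqrt E.$$

### 3.1 Convergence rate for the case $p>2$

**Theorem 1.** *Let Assumptions 1–4 hold with $p>2$. Run Algorithm 1 with*
$$\eta=\min\Big\{\frac1{36L},\ \frac{\nu^{3/2}D}{300\,\delta N^{3/2}}\Big\}.$$
*Then*
$$\mathbb E\big[F(y^{(N)})-F^*\big]\le\frac{36LD^2}{N^2}+\frac{640}{\nu^{3/2}}\cdot\frac{\delta D}{\sqrt N}.\tag{3.2}$$

*Proof.* We first check the conditions of Lemma 2. We have $\sum_{s\ge1}sw_s\le\frac\nu4(1+\frac1\nu)\le\frac12$. Hence $w_0\ge\frac12$ and $\sum_{s\ge0}(s+1)w_s\le\frac32$. For $0\le k<N$,
$$0<A_{k+1}-A_{k-s}\le2\eta(k+1)(s+1).$$
It follows that
$$0<a_k\le3\eta(k+1)\le\bar a:=3\eta N,\qquad \alpha_k\le18\eta\le\frac1{2L}.$$

For a late job $i$, let $r(i)$ be the round in which it arrives. If it is still pending at the end, set $r(i)=N-1$ and, for the analysis, add its correction to $c^{(N-1)}$. This changes only $z^{(N)}$, so the output is unaffected. We now have
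$$c^{(k)}=\sum_{i\text{ late},\ r(i)=k}a_{j(i)}d_i,$$
with at most $2M$ terms in each sum. Lemma 1 gives $\sum_k\|c^{(k)}\|^2\le4\bar a^2Z$.

Every $P_k$ is nonnegative, and $P_k\le D^2/2$ for $k\le0$. Thus
$$\sum_{k=0}^{N-1}\Big(P_{k+1}-\sum_{s\ge0}w_sP_{k-s}\Big)=\sum_{s\ge0}w_s\Big(\sum_{k=N-s}^NP_k-\sum_{k=-s}^0P_k\Big)\ge P_N-\frac34D^2.\tag{3.3}$$
By (2.1), the inner products in (3.1) add up to
$$\sum_{k=0}^{N-1}a_k\big\langle\bar\zeta^{(k)},\bar z^{(k)}-x^*\big\rangle+\sum_{i\text{ late}}a_{j(i)}\big\langle d_i,\ \bar z^{(r(i))}-\bar z^{(j(i))}\big\rangle.\tag{3.4}$$
All iterates are square integrable, by induction from Assumptions 1 and 2. The vector $\bar z^{(k)}$ is determined before round $k$ starts, so the first sum in (3.4) has mean zero.

We bound the second sum pathwise. If $i<i'$ are late jobs of the same worker, then $r(i)\le j(i')$. Lemma 3 therefore applies to each of the $M$ workers separately. By Hölder's inequality, the absolute value of the second sum is at most
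$$\bar aS\cdot M^{1/q}\cdot50\,\nu^{-3/2}N^{\nu/2}\sqrt E=50\,\nu^{-3/2}\bar a\sqrt{ZE}\le\frac E4+2500\,\nu^{-3}\bar a^2Z.$$

Now sum (3.1) over $k$. The term $E/4$ cancels. Using (3.3), taking expectations and applying Lemma 1, we get
$$\eta N^2\,\mathbb E\big[F(y^{(N)})-F^*\big]\le\frac34D^2+16\bar a^2N\delta^2+2504\,\nu^{-3}\bar a^2\cdot4N\delta^2.$$
Hence
$$\mathbb E\big[F(y^{(N)})-F^*\big]\le\frac{D^2}{\eta N^2}+10^5\nu^{-3}\eta N\delta^2.$$
Substituting the value of $\eta$ gives (3.2). ∎

**Remark 1** (what the corrections gain). Treating $e^{(k)}$ as an arbitrary bias would give a term of order $\sigma D(M/b)^{1/q}$. In (3.2), this term is divided by $\sqrt N$, as if it came from unbiased noise. For bounded noise, this improves the optimized delay term from $(M/K)^{2/3}$ to $(M/K)^{4/5}$.

### 3.2 Convergence rate for the case $p=2$

The constant in (3.2) diverges as $p\downarrow2$. At this endpoint, a simpler method is optimal.

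Each worker runs its own copy of (1.3)–(1.4), with $w_0=1$, $c^{(k)}=0$, and one gradient per step. The parameters are
$$a_k=\eta\min\{k+1,N\},\qquad A_k=\sum_{0\le l<k}a_l,\qquad \alpha_k=2a_k^2/A_{k+1}.$$
Stop after $K=MN$ arrivals. If worker $m$ has completed $k_m$ steps and holds $(y_m,z_m)$, output $\hat x=\sum_mA_{k_m}y_m/\sum_mA_{k_m}$.

**Theorem 2.** *Let Assumptions 1–4 hold with $p=2$, and let $\eta=\min\{\frac1{8L},\frac{D}{\sigma N^{3/2}}\}$. Then*
$$\mathbb E\big[F(\hat x)-F^*\big]\le\frac{8LD^2}{N^2}+\frac{9\sigma D}{\sqrt N}.$$

*Proof.* We have $A_{k+1}\ge\frac\eta2\min\{k+1,N\}^2$. Thus $\alpha_k\le4\eta\le\frac1{2L}$, and Lemma 2 applies.

Issue one more job after the last arrival. Then $K+M$ jobs have been issued, and each worker has exactly one pending. For job $i$, let $\zeta_i$ be its noise and put $\omega_i=a\langle\zeta_i,z-x^*\rangle$, where $a$ and $z$ are its worker's current values when the job is issued. By Assumption 3, $\mathbb E\omega_i=0$. The pending job of worker $m$ satisfies
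$$\omega_i\le\tfrac12\|z_m-x^*\|^2+\tfrac12\eta^2N^2\|\zeta_i\|^2.$$
Sum (3.1) over all completed steps of all workers. Adding and subtracting the $\omega_i$ of the pending jobs gives
$$\sum_mA_{k_m}\big(F(y_m)-F^*\big)\le\frac{MD^2}2-\sum_{i=1}^{K+M}\omega_i+2\eta^2N^2\sum_{i=1}^{K+M}\|\zeta_i\|^2.$$

The sequence $(A_k)$ is convex and $\sum_mk_m=MN$, so $\sum_mA_{k_m}\ge MA_N\ge M\eta N^2/2$. By the convexity of $F$,
$$\mathbb E\big[F(\hat x)-F^*\big]\le\frac{D^2}{\eta N^2}+8\eta N\sigma^2.$$
The choice of $\eta$ completes the proof. ∎

## 4 Convergence for non-convex problems

In this section, Assumption 4 is replaced by the following one.

**Assumption 5** (bounded gap). $X=\mathbb R^n$ and $F(x_{\rm in})-F^*\le\Delta$.

No corrections are needed here. We keep the rounds of section 2.2, start from $x^{(0)}=x_{\rm in}$, and set $x^{(k+1)}=x^{(k)}-\hat g^{(k)}/L$. This is an asynchronous mini-batch method of the kind used in [3, 17]. Its analysis is immediate from Lemma 1, and the main point is that section 5 shows its delay term to be optimal.

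**Theorem 3.** *Let Assumptions 1–3 and 5 hold, let $b\ge2M$, and draw $\hat x$ uniformly from $x^{(0)},\dots,x^{(N-1)}$. Then*
$$\mathbb E\|\nabla F(\hat x)\|^2\le\frac{2L\Delta}N+8\delta^2.$$

*Proof.* By smoothness,
$$F(x^{(k+1)})\le F(x^{(k)})-\frac1{2L}\|\nabla F(x^{(k)})\|^2+\frac1{2L}\|e^{(k)}\|^2.$$
Sum over $k$, take expectations, and apply Lemma 1. ∎

## 5 Lower bounds and optimality

Let $K^*$ be the least number of arrivals after which some method guarantees accuracy $\varepsilon$ in every dimension, for every admissible problem and scheduler. In the convex case (Assumptions 1–4), accuracy means $\mathbb E[F(\hat x)-F^*]\le\varepsilon$. In the non-convex case (Assumptions 1–3 and 5), it means $\mathbb E\|\nabla F(\hat x)\|^2\le\varepsilon^2$. The method may be randomized, may query anywhere, and may know all the constants. Our instances have $X=\mathbb R^n$ and $x_{\rm in}=0$.

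### 5.1 Preparatory lemmas

Let $\xi\in\{0,1\}$ with ${\rm Prob}(\xi=1)=\pi\in(0,1]$. A job lasts one time unit if $\xi=0$ and $1/\pi$ time units if $\xi=1$, so its mean duration is at most $2$. Jobs arrive in the order of completion, with ties broken by index. We call this the *slow-sample scheduler*. It satisfies Assumption 3. We construct problems in which only the slow samples reveal new directions.

**Definition 1.** A *chain of length $T$ and amplitude $G$* consists of numbers $\theta,Q>0$ and, for each $n>T$, the following objects:

- a measurable map $\psi:\mathbb R^n\to\mathbb R^n$ with $\|\psi\|\le Q$;
- for each $U=(u_1,\dots,u_T)\in\mathbb R^{n\times T}$ with orthonormal columns, a function $F_U$ and an oracle
$$g_U(x;\xi)=\nabla F_U(x)+(\xi/\pi-1)v_U(x),\qquad\|v_U(x)\|\le G.$$

For $0\le k<T$ and $\xi\in\{0,1\}$, we require a measurable map $\tilde g_{k,\xi}$ such that
$$g_U(x;\xi)=\tilde g_{k,\xi}(x,u_1,\dots,u_{k+\xi})\quad\text{whenever }|\langle u_l,\psi(x)\rangle|\le\theta\text{ for all }l>k.\tag{5.1}$$
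A point $x$ is *unfinished* if $|\langle u_T,\psi(x)\rangle|\le\theta$.

**Lemma 4.** *Consider a chain of length $T\ge18$ under the slow-sample scheduler, and let $K\le MT/(16\pi)$. For every method, there are $n$ and $U$ for which the output after $K$ arrivals is unfinished with probability at least $\frac12$.*

**Lemma 5.** *For all $T$ and $\pi$, there is a chain of length $T$ and amplitude $LD/(28T^{3/2})$ with the following properties. Each $F_U$ is convex and $L$-smooth and has a minimizer of norm at most $D$. Every unfinished point has objective gap at least $LD^2/(224T^2)$.*

**Lemma 6.** *There is an absolute constant $C_1$ such that, for all $T$, $\pi$ and $\varepsilon$, there is a chain of length $T$ and amplitude $C_1\varepsilon$ with the following properties. Each $F_U$ is $L$-smooth and satisfies $F_U(0)-\inf F_U\le C_1T\varepsilon^2/L$. Every unfinished point has $\|\nabla F_U(x)\|\ge3\varepsilon$.*

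### 5.2 The minimax complexity

**Theorem 4.** *There are absolute constants $R_0,c_0,C>0$, and a constant $C_p$ depending only on $p$, such that the following holds. Let $R$ and $\rho$ be given by (1.5), with $R\ge R_0$. For all $M\ge1$ and $p\in[2,\infty]$:*

1. *In the convex case,*
$$c_0R\,(M+\rho^2+M\rho^q)\le K^*\le C_pR\,(M+\rho^2+M\rho^q).$$
2. *In the non-convex case,*
$$c_0R\,(M+M\rho^q)\le K^*\le CR\,(M+\rho^2+M\rho^q).$$

*Proof.* **Upper bounds.** For a constant $\Lambda\ge2$, take
$$N=\lceil\Lambda R\rceil,\qquad b=\lceil\Lambda(M+\rho^2+M\rho^q)\rceil.$$
Since $q\le2$, we have $\delta^2\le2\sigma^2/(\Lambda\rho^2)$. By (1.5), $\sigma/\rho$ equals $\varepsilon\sqrt R/D$ in the convex case and $\varepsilon$ in the non-convex case. Theorems 1 and 3 therefore give accuracy $\varepsilon$ within $Nb$ arrivals once $\Lambda$ is large enough. Only in Theorem 1 does the required $\Lambda$ depend on $p$. For convex problems with $p=2$, apply Theorem 2 with $N=\lceil\Lambda R(1+\rho^2)\rceil$.

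**The terms containing $M$.** In the convex case, use Lemma 5 with $T=\lfloor R/22\rfloor$. In the non-convex case, use Lemma 6 with $T=\lfloor R/C_1\rfloor$, so that Assumption 5 holds. For large $R_0$, we have $T\ge18$, and $T$ is at least an absolute multiple of $R$. In both cases the amplitude $G$ is at most an absolute multiple of $\sigma/\rho$.

Choose $\pi=\min\{1,(2G/\sigma)^q\}$. If $\pi=1$, the oracle is exact. Otherwise, its noise has $L^p$ norm at most
$$G(\pi^{-1/q}+1)\le2G\pi^{-1/q}=\sigma.$$
Thus Assumption 2 holds.

If $K\le MT/(16\pi)$, Lemma 4 gives an instance on which the output is unfinished with probability at least $\frac12$. In the convex case, the expected gap is then at least $LD^2/(448T^2)>\varepsilon$. In the non-convex case, the expected squared gradient norm is at least $9\varepsilon^2/2$. Hence
$$K^*>\frac{MT}{16}\max\Big\{1,\Big(\frac{\sigma}{2G}\Big)^q\Big\},$$
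which is at least an absolute multiple of $RM(1+\rho^q)$.

**The term $R\rho^2=\sigma^2D^2/\varepsilon^2$ in the convex case.** This is the classical two-point bound [14]. We include it to show that bounded noise suffices. Let $\gamma=8\varepsilon/D\le LD$. If $\sigma<4\gamma$, then $R\rho^2<1024$, and the previous part applies.

Otherwise, define $F_\pm$ on $\mathbb R$ by letting $F_\pm'(x)$ be $L(x\mp D)$ clipped to $[-\gamma,\gamma]$. The objective gap is at least $\gamma D/2=4\varepsilon$ for $F_+$ on $x\le0$ and for $F_-$ on $x\ge0$. Let the oracle take values in $\{-\sigma/2,\sigma/2\}$ with mean $F_\pm'(x)$, so that its noise is at most $\sigma$. Deliver the jobs in the order of issue.

Each arrival contributes at most $22\gamma^2/\sigma^2$ to the Kullback–Leibler divergence between the two problems. If $K\le\sigma^2/(176\gamma^2)$, Pinsker's inequality bounds the total variation distance by $\frac14$. On one of the two problems, the expected gap is then at least $\frac38\cdot4\varepsilon>\varepsilon$. ∎

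**Remark 2** (tightness). The convex bounds match for all parameters in the theorem. The non-convex bounds match whenever $M\ge\rho^{2-q}$, which always holds for $p=2$. For smaller $M$, the upper bound is $O(R\rho^2)$, the usual complexity of serial SGD. We do not prove a matching lower bound for that serial term when $p>2$.

**Remark 3** (how many workers are useful). Fix $L,\sigma,D,\Delta$ and $p$, and solve the bounds of Theorem 4 for $\varepsilon$. For $M\le K$, the optimal delay terms are
$$(M/K)^{4/(2+3q)}\ \ \text{(convex)},\qquad (M/K)^{2/(2+q)}\ \ \text{(non-convex)}.$$
The serial rate $K^{-1/2}$ is therefore attainable if and only if $M=O(K^{3(2-q)/8})$ in the convex case and $M=O(K^{(2-q)/4})$ in the non-convex case. For bounded noise, these thresholds are $K^{3/8}$ and $K^{1/4}$, whereas independent delays allow $K^{3/4}$ and $K^{1/2}$. For $p=2$, the complexity is $M$ times that of one worker, up to constants.

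## 6 Concluding remarks

We have shown that dependence between samples and delays adds the term $RM\rho^{p/(p-1)}$ to the complexity of asynchronous stochastic optimization, and that no method avoids it. For convex problems, this determines the minimax complexity. The optimal method for $p>2$ keeps late gradients and controls the variation of its own path. Our model treats each job as one gradient evaluation on a fresh sample. Variance reduction with smooth sample functions and repeated use of a sample is outside this model and may permit better rates.

## A Proofs of lemmas in sections 2 and 3

**Proof of Lemma 1.** Let $m_k<M\le b/2$ be the number of late jobs in $J_k$. The vector $e^{(k)}$ is the average of the other $b-m_k\ge m_k$ noise vectors. By Jensen's inequality, $m_k\|e^{(k)}\|^p\le\sum_{i\in J_k}\|\zeta_i\|^p$. Since $d_i=(\zeta_i-e^{(j(i))})/b$, Minkowski's inequality gives
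$$S\le\frac2b\Big(\sum_{i=1}^{Nb}\|\zeta_i\|^p\Big)^{1/p}.$$
For $p=\infty$, this bound is immediate. As $2/p\le1$, we obtain $\mathbb ES^2\le4\sigma^2N^{2/p}b^{-2/q}$. Thus
$$\mathbb EZ\le4N\sigma^2(M/b)^{2/q}\le4N\delta^2.$$

Suppose the late jobs are partitioned into at most $N$ groups of size at most $m$. Two applications of Hölder's inequality give
$$\sum_I\Big(\sum_{i\in I}\|d_i\|\Big)^2\le m^{2/q}\sum_I\Big(\sum_{i\in I}\|d_i\|^p\Big)^{2/p}\le m^{2/q}N^{1-2/p}S^2.$$
With $m=2M$, this is at most $4Z$. With the groups given by the rounds and $m=M$, it combines with (2.1) to give
$$\sum_k\|e^{(k)}\|^2\le2\sum_k\|\bar\zeta^{(k)}\|^2+2Z.$$
The right side has expectation at most $2N\sigma^2/b+8N\sigma^2(M/b)^{2/q}\le8N\delta^2$. ∎

**Proof of Lemma 2.** Drop the index $k$, write $y^+=y^{(k+1)}$, and let $v=(x-y^+)/\alpha$. For $u\in X$, the optimality condition of the projection gives $\langle\hat g-v,y^+-u\rangle\le0$. By smoothness and convexity,
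$$\begin{aligned}F(y^+)-F(u)&\le\langle\nabla F(x),y^+-u\rangle+\tfrac{L\alpha^2}2\|v\|^2\\&\le\langle v-e,\ x-u-\alpha v\rangle+\tfrac\alpha4\|v\|^2\\&\le\langle v-e,x-u\rangle-\tfrac\alpha2\|v\|^2+\alpha\|e\|^2.\end{aligned}$$
Apply this to $u=y^{(k-s)}$ with weight $w_sA_{k-s}$, and to $u=x^*$ with weight $a$. The weights add up to $A_{k+1}$, and $\alpha A_{k+1}=2a^2$. By (1.3),
$$A_{k+1}\big(F(y^+)-F^*\big)\le\sum_sw_sA_{k-s}\big(F(y^{(k-s)})-F^*\big)+a\langle v-e,\bar z-x^*\rangle-a^2\|v\|^2+2a^2\|e\|^2.$$
From (1.4),
$$\tfrac12\|z^{(k+1)}-x^*\|^2\le\tfrac12\|\bar z-x^*\|^2-\langle av+c,\bar z-x^*\rangle+a^2\|v\|^2+\|c\|^2.$$
Finally,
$$\|\bar z-x^*\|^2=\sum_sw_s\|z^{(k-s)}-x^*\|^2-\sum_{s<s'}w_sw_{s'}\|z^{(k-s)}-z^{(k-s')}\|^2.$$
The last sum is at least $w_0E_k\ge E_k/2$. Combining the three displays gives (3.1). ∎

**Proof of Lemma 3.** Fix $0\le j<r\le N-1$, and let $\mathcal E=\sum_{k=j}^rE_k$. For an integer interval $I\subseteq[j,r]$, let $z_I$ be the average of $z^{(k)}$ over $I$. For $k<k'$ in $I$, we have $w_{k'-k}\ge\frac\nu4|I|^{-2-\nu}$. Hence
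$$\sum_{k\in I}\|z^{(k)}-z_I\|^2=\frac1{|I|}\sum_{k<k'\text{ in }I}\|z^{(k')}-z^{(k)}\|^2\le\frac4\nu|I|^{1+\nu}\mathcal E.$$
If $I'\subseteq I$ and $|I'|=\lceil|I|/2\rceil$, Jensen's inequality then gives
$$\|z_{I'}-z_I\|^2\le\frac8\nu|I|^\nu\mathcal E.$$

Start from $I_0=[j,r]$ and halve in this way, keeping $j$ in the interval, until only $\{j\}$ remains. The $t$-th interval satisfies $|I_t|-1\le2^{-t}(r-j)$. So $|I_t|\le2^{1-t}(r-j)$ as long as $|I_t|\ge2$. Since $1-2^{-\nu/2}\ge\nu/4$, summing the geometric series gives
$$\|z^{(j)}-z_{I_0}\|\le16\,\nu^{-3/2}(r-j)^{\nu/2}\sqrt{\mathcal E}.$$
The same bound holds for $z^{(r)}$. Also, $\|\bar z^{(k)}-z^{(k)}\|^2\le E_k$ by Jensen's inequality. Therefore
$$\|\bar z^{(r)}-\bar z^{(j)}\|\le34\,\nu^{-3/2}(r-j)^{\nu/2}\sqrt{\mathcal E}.$$

Discard the pairs with $j_l=r_l$, and let $\mathcal E_l=\sum_{k=j_l}^{r_l}E_k$. Each integer lies in at most two of the remaining intervals, so $\sum_l\mathcal E_l\le2E$. Moreover, $\sum_l(r_l-j_l)\le N$ and $\nu q/2=1-q/2$. By Hölder's inequality,
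$$\sum_l(r_l-j_l)^{\nu q/2}\mathcal E_l^{q/2}\le N^{\nu q/2}(2E)^{q/2}.$$
The claim follows because $34\sqrt2<50$. ∎

## B Proofs of lemmas in section 5

**Proof of Lemma 4.** Regard the output as the query of job $K+M$, which is issued at the $K$-th arrival. Let $t_i$ be the time at which job $i$ is issued, and let $\lambda_i=\lfloor\pi t_i\rfloor$. These numbers, and the order of arrivals, depend only on the samples. If job $i'$ arrives before job $i$ is issued, then
$$\lambda_{i'}+\xi_{i'}\le\lambda_i.\tag{B.1}$$

Up to time $t_{K+M}$, all workers are busy with jobs of index less than $K+M$. Hence $\mathbb E\,t_{K+M}\le2(K+M)/M$. By Markov's inequality, with probability at least $\frac34$, all $i\le K+M$ satisfy
$$\lambda_i\le8\pi K/M+8\le T/2+8\le T-1.$$
Condition on such samples and on the randomness of the method. Draw $U$ uniformly at random.

Consider an auxiliary run in which job $i$, with query $x_i$, returns $\tilde g_{\lambda_i,\xi_i}(x_i,u_1,\dots,u_{\lambda_i+\xi_i})$. By (B.1) and induction, $x_i$ is a function of $u_1,\dots,u_{\lambda_i}$ in this run. Given these vectors, each $u_l$ with $l>\lambda_i$ is uniform on the unit sphere of a subspace of dimension at least $n-T$. By Chebyshev's inequality,
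$${\rm Prob}\big(|\langle u_l,\psi(x_i)\rangle|>\theta\big)\le\frac{Q^2}{\theta^2(n-T)}.$$
There are at most $(K+M)T$ such events. For large $n$, none occurs with probability at least $\frac34$. In that case, (5.1) and induction show that the true run equals the auxiliary run, and its output is unfinished.

The overall probability is at least $\frac9{16}$. Averaging over $U$ gives a fixed $U$ with the claimed property. ∎

**Proof of Lemma 5.** Let $\theta=D/(28T^{3/2})$ and $\gamma=L\theta/2$. For $1\le k\le T$, define
$$H_k(x)=\gamma\max\Big\{\max_{l\le k}\big(\langle u_l,x\rangle-5l\theta\big),\ 2\|x\|-2D\Big\}.$$
Let $F_U(x)=\min_y\{H_T(y)+\frac L2\|y-x\|^2\}$ be the Moreau envelope of $H_T$. It is convex and $L$-smooth, and it has the same minimizers and minimum value as $H_T$.

Each $H_k$ is $2\gamma$-Lipschitz. Thus the minimizing $y$ in its envelope lies within distance $2\gamma/L=\theta$ of $x$, and the gradient of the envelope is $L(x-y)$. Take $g_U(x;\xi)=\xi\nabla F_U(x)/\pi$. Its amplitude is $2\gamma=LD/(28T^{3/2})$. Let $\psi(x)=x$ if $\|x\|\le3D$ and $\psi(x)=0$ otherwise.

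Suppose $x$ satisfies the condition in (5.1), and let $\|y-x\|\le\theta$. There are two cases.

- If $\|x\|>3D$, then $\|y\|\ge2D$, and the term $2\|y\|-2D$ attains the maximum.
- If $\|x\|\le3D$, then $|\langle u_l,y\rangle|\le2\theta$ for $l>k$. So the term with index $k+1$ exceeds all later linear terms.

In both cases, $H_T=H_{k+1}$ on the ball of radius $\theta$ around $x$. Their envelopes therefore have the same gradient at $x$. Since also $g_U(x;0)=0$, property (5.1) holds.

The function $H_T$ is coercive and $H_T(0)<0$, so its minimizers exist and have norm at most $D$. At the point $-\frac{D}{2\sqrt T}\sum_lu_l$, its value is at most $-\gamma D/(2\sqrt T)$. At an unfinished point $x$,
$$F_U(x)\ge\min_{\|y-x\|\le\theta}H_T(y)\ge-7T\theta\gamma=-\frac{\gamma D}{4\sqrt T}.$$
The gap is therefore at least $\gamma D/(4\sqrt T)=LD^2/(224T^2)$. ∎

**Proof of Lemma 6.** We first work at unit scale. All implied constants below are absolute.

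Fix a smooth nondecreasing function $\Psi$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Let $\Theta(t)=10+5\arctan t$ and
$$h(s,t)=\Psi(-s)\Theta(-t)-\Psi(s)\Theta(t).$$
The function $h$ and its first two derivatives are bounded. Both partial derivatives are nonpositive, and $\nabla h(s,t)=0$ if $|s|\le1$. Moreover, $\partial_th(s,t)\le-1$ if $|s|\ge2$ and $|t|\le2$.

For $y\in\mathbb R^T$, set $y_0=2$ and define
$$\phi_k(y)=\sum_{l=1}^kh(y_{l-1},y_l),\qquad\phi=\phi_T.$$
Then $|\phi|=O(T)$ and $\|\nabla\phi\|=O(\sqrt T)$. The Hessian is tridiagonal with bounded entries, so $\phi$ is $O(1)$-smooth. If $|y_T|\le1$, the first index $l$ with $|y_l|<2$ satisfies $\partial_l\phi(y)\le-1$.

Let $\kappa(y)=\max\{l\ge0:|y_l|>1\}$, and define
$$\Gamma(y;\xi)=\nabla\phi_{\kappa(y)}(y)+\frac\xi\pi\big(\nabla\phi(y)-\nabla\phi_{\kappa(y)}(y)\big),$$
where the gradients are taken with the index held fixed. The difference in parentheses is the gradient of at most one summand, so its norm is $O(1)$. Suppose $|y_l|\le1$ for all $l>k$. Then $\kappa(y)\le k$ is determined by $y_1,\dots,y_k$. Consequently, $\Gamma(y;\xi)$ is determined by, and supported on, the first $k+\xi$ coordinates.

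Fix a smooth $\chi:[0,\infty)\to[0,1]$ that equals $1$ on $[0,1]$ and $0$ on $[2,\infty)$. Let $\psi(x)=\chi(\|x\|/B)\,x$, where $B>0$ is chosen below. Then $\|\psi\|\le2B$. In every dimension, the Jacobian $\psi'$ has norm $O(1)$ and is $O(1/B)$-Lipschitz.

Hence the gradient of $x\mapsto\phi(U^\top\psi(x))$ has norm at most $C_2\sqrt T$, for an absolute constant $C_2\ge1$. Choose $B=4(C_2\sqrt T+1)$, and define
$$F_U(x)=\phi\big(U^\top\psi(x)\big)+\tfrac18\|x\|^2,\qquad g_U(x;\xi)=\psi'(x)^\top U\,\Gamma\big(U^\top\psi(x);\xi\big)+\tfrac14x.$$
This is a chain with $\theta=1$ and amplitude $O(1)$. We have $F_U(0)-\inf F_U=O(T)$. Since $\sqrt T/B=O(1)$, the function $F_U$ is $C_3$-smooth for an absolute constant $C_3$.

Let $x$ be unfinished. If $\|x\|\ge B$, then $\|\nabla F_U(x)\|\ge B/4-C_2\sqrt T=1$. If $\|x\|<B$, then $\psi$ is the identity near $x$. With $y=U^\top x$ and the index $l$ found above,
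$$\langle u_l,\nabla F_U(x)\rangle=\partial_l\phi(y)+y_l/4\le-\tfrac12.$$
Thus $\|\nabla F_U(x)\|\ge\frac12$ in both cases.

Finally, let $\beta=6C_3\varepsilon/L$. Replace $F_U(x)$, $g_U(x;\xi)$ and $\psi(x)$ by $6\varepsilon\beta F_U(x/\beta)$, $6\varepsilon g_U(x/\beta;\xi)$ and $\psi(x/\beta)$. The rescaled function is $L$-smooth, its initial gap is $O(T\varepsilon^2/L)$, and the amplitude is $O(\varepsilon)$. Its gradient has norm at least $3\varepsilon$ at every unfinished point. ∎
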